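# The sharp form of Legendre's theorem on polygonal numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Legendre proved that, for odd $m$, every integer $n\ge 28m^3$ is a sum of four polygonal numbers of order $m+2$. We show that the optimal constant, as $m\to\infty$, is $2$. More generally, let $N_s(m)$ be the largest integer which is not a sum of $s$ polygonal numbers of order $m+2$. We prove that $N_4(m)\sim 2m^3$ for $m\not\equiv2\pmod 4$, and that for each fixed $s\ge5$
$$N_s(m)=\frac{m^3}{2(\sqrt s-1)^2}+(c_s+o(1))m^{5/2}$$
with an explicit constant $c_s>0$. No expansion of this shape holds for $s=4$. We also find the asymptotic value of $N_s(m)$ when both $s$ and $m-s$ tend to infinity.

2020 *Mathematics Subject Classification.* Primary 11E25; Secondary 11D85, 11E20, 11F37.

## 1. Introduction

Write $\mathbb N=\{0,1,2,\ldots\}$. For an integer $m\ge3$, the polygonal numbers of order $m+2$ are
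$$p_{m+2}(x)=m\binom x2+x\qquad(x\in\mathbb N).$$
Fermat asserted, and Cauchy proved, that every $n\in\mathbb N$ is a sum of $m+2$ of them (cf. [N87] or [N96, Chapter 1]).

Large integers need far fewer summands. Legendre [L] showed that four suffice when $m$ is odd and $n\ge28m^3$, and that five suffice in the same range when $m$ is even (cf. [N96, Chapter 1]). Meng and Sun [MS] proved that four suffice for all large $n$ when $4\mid m$, whereas there are infinitely many exceptions when $m\equiv2\pmod4$.

Guy ([G94] and [G04, D3]) asked which integers require a given number of polygonal summands. We determine asymptotically how far such integers extend. For $4\le s\le m$, put
$$N_s(m):=\sup\{n\in\mathbb N:\ n\ne p_{m+2}(x_1)+\cdots+p_{m+2}(x_s)\text{ for all }x_1,\ldots,x_s\in\mathbb N\}.$$

**Theorem 1.1.** (i) *Let $\varepsilon>0$, and let $m$ be sufficiently large in terms of $\varepsilon$. Then every integer $n\ge(2+\varepsilon)m^3$ is a sum of four polygonal numbers of order $m+2$, except possibly when $m\equiv2\pmod4$ and $n\equiv m-2\pmod 8$.*

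(ii) *For all sufficiently large $m$,*
$$N_4(m)\ge 2m^3+\frac14\,m^{5/2}\sqrt{\frac{\log m}{\log\log m}}.\tag{1.1}$$
*Consequently $N_4(m)\sim2m^3$ as $m\to\infty$ with $m\not\equiv2\pmod4$.*

(iii) *As $m\to\infty$ with $m\equiv2\pmod4$, the largest integer which is neither a multiple of $4$ nor a sum of four polygonal numbers of order $m+2$ is asymptotic to $m^3/2$.*

*Remark* 1.1. The upper bounds in Theorem 1.1 use Siegel's lower bound for class numbers. The proof therefore does not say how large $m$ must be.

For $s\ge5$, set
$$\kappa_s=\begin{cases}2&\text{if }s=5,\\1&\text{if }s\ge6,\end{cases}\qquad\qquad\gamma_s=\sqrt{\frac{2\kappa_s(s-1)}{s-2}}.\tag{1.2}$$

**Theorem 1.2.** *Fix $s\ge5$. As $m\to\infty$,*
$$N_s(m)=\frac{m^3}{2(\sqrt s-1)^2}+\left(\frac{\gamma_s}{(\sqrt s-1)^{5/2}}+o(1)\right)m^{5/2}.\tag{1.3}$$

*Remark* 1.2. At $s=4$ the main term of (1.3) would be $m^3/2$. A $2$-adic obstruction multiplies it by $4$, and the same obstruction accounts for the value $\kappa_5=2$. By (1.1), the second term for $s=4$ has larger order than $m^{5/2}$.

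To describe the case of many summands, write $y^+=\max\{y,0\}$ and
$$T_s(b)=\sum_{j\ge1}(b-js)^+.\tag{1.4}$$

**Theorem 1.3.** *For each $\varepsilon>0$ there is an effectively computable $C$ such that*
$$mT_s(m)\le N_s(m)\le(1+\varepsilon)\,mT_s(m)\qquad\text{whenever }C\le s\le m-C.$$

*Remark* 1.3. In particular, $N_s(m)\sim m^3/(2s)$ if $s\to\infty$ and $s=o(m)$. If $s\ge m/2$ and $m-s\to\infty$, then $N_s(m)\sim m(m-s)$. These results are asymptotic and do not list the exceptions for an individual $m$.

As in the work of Cauchy and Legendre, we prescribe both the sum $b$ and the sum of squares $a$ of the variables. Cauchy's lemma solves this system in four nonnegative integers, essentially in the range $b^2/4<a<b^2/3$. Nonnegative real solutions exist up to $a=b^2$. We fill almost all of the remaining range by means of the equidistribution of lattice points on spheres, due to Iwaniec [I], Duke [D], and Golubeva and Fomenko [GF]. The second terms in (1.1) and (1.3) come from the behaviour of the system close to $a=b^2$.

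Theorem 1.1 is proved in Section 2, and Theorems 1.2–1.3 in Section 3. Section 4 states two conjectures.

## 2. Proof of Theorem 1.1

*Definition* 2.1. A pair $(a,b)$ of integers is *$s$-soluble* if there are $x_1,\ldots,x_s\in\mathbb N$ with
$$x_1^2+\cdots+x_s^2=a\quad\text{and}\quad x_1+\cdots+x_s=b.$$
It is *admissible* if $a$ and $b$ are both odd, or if they are both even and $a-b^2/4\not\equiv0,4,7\pmod8$.

Every $s$-soluble pair satisfies
$$b\ge0,\qquad a\equiv b\pmod2,\qquad b^2/s\le a\le b^2.\tag{2.1}$$
An integer $n$ is a sum of $s$ polygonal numbers of order $m+2$ exactly when
$$n=\frac m2(a-b)+b\tag{2.2}$$
for some $s$-soluble pair $(a,b)$.

We say that $(a,b)$ *belongs to $n$* if (2.2) holds and $a\equiv b\pmod2$. There is one such pair for each $b\equiv n\pmod m$, given by
$$a=\nu^2+\Big(1-\frac2m\Big)b,\qquad\text{where }\nu=\sqrt{2n/m}.\tag{2.3}$$
If $(a,b)$ belongs to $n$, then the pairs belonging to $n$ are precisely
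$$(a_i,b_i)=\big(a+i(m-2),\ b+im\big)\qquad(i\in\mathbb Z).\tag{2.4}$$

**Lemma 2.1.** *Let $\delta>0$. Every sufficiently large $D\not\equiv0,4,7\pmod8$ can be written as $X^2+Y^2+Z^2$ with integers*
$$X,Y,Z\in\Big[(1-\delta)\sqrt{D/3},\ (1+\delta)\sqrt{D/3}\,\Big].$$
*If $D\equiv3\pmod8$, we may also prescribe whether $XYZ$ is $1$ or $-1$ modulo $4$.*

*Proof.* Let $\chi$ be the nontrivial character modulo $4$. For a homogeneous harmonic polynomial $P$ of degree $\ell$, consider the sums
$$W_0(D,P)=\sum P(X,Y,Z),\qquad W_1(D,P)=\sum\chi(XYZ)P(X,Y,Z),$$
taken over the integer solutions of $X^2+Y^2+Z^2=D$.

For $\ell\ge1$, each of these is the $D$th Fourier coefficient of a cusp form of weight $\ell+3/2$ on $\Gamma_0(64)$ with a real character [Sh, Section 2]. For a fixed cusp form of this kind, of weight $k\ge5/2$, the $D$th coefficient is $O_\varepsilon(D^{k/2-2/7+\varepsilon})$ when $4\nmid D$. This is Iwaniec's bound [I], extended from squarefree $D$ by the Shimura correspondence and Deligne's theorem (see [D] and [DS]). Hence
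$$W_j(D,P)\ll_{P,\varepsilon}D^{\ell/2+13/28+\varepsilon}\qquad(j=0,1;\ \ell\ge1).$$
The substitution $X\mapsto-X$ gives $W_1(D,1)=0$. The theorems of Gauss and Siegel give $W_0(D,1)\gg_\varepsilon D^{1/2-\varepsilon}$ for $D\not\equiv0,4,7\pmod 8$.

By Weyl's criterion, the points $(X,Y,Z)/\sqrt D$ become equidistributed on the unit sphere. If $D\equiv3\pmod8$, then $X,Y,Z$ are odd. The weights $(1\pm\chi(XYZ))/2$ then show that the points with a prescribed value of $XYZ$ modulo $4$ are also equidistributed. Take a point close to $(1,1,1)/\sqrt3$. ∎

*Remark* 2.1. Lemma 2.1 is a special case of the known equidistribution theorems [D, GF, DS]. We gave the deduction because the condition modulo $4$ is needed below.

**Lemma 2.2.** *Let $(a,b)$ be admissible, with $b>0$ and $a>b^2/4$.*

(i) *If $a\le b^2/3$, then $(a,b)$ is $4$-soluble.*

(ii) *Let $0<\eta<1/2$. If $a\le(1-\eta)b^2$ and $b$ is sufficiently large in terms of $\eta$, then $(a,b)$ is $4$-soluble.*

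*Proof.* Put $D=4a-b^2>0$. If $X^2+Y^2+Z^2=D$, then the numbers
$$\frac{b+X+Y+Z}4,\quad\frac{b+X-Y-Z}4,\quad\frac{b-X+Y-Z}4,\quad\frac{b-X-Y+Z}4\tag{2.5}$$
have sum $b$ and sum of squares $a$. We first determine when they are integers.

*Case* 1. $b$ is odd.

Here $D\equiv3\pmod8$. Integer solutions exist by the three-square theorem, and $X,Y,Z$ are odd. Since $X+Y+Z\equiv-XYZ\pmod4$, the numbers (2.5) are integers exactly when $XYZ\equiv b\pmod4$. This can be arranged by changing the sign of $X$.

*Case* 2. $b$ is even.

Here $D=4K$ with $K=a-b^2/4\not\equiv0,4,7\pmod8$. Take any representation $K=X_1^2+Y_1^2+Z_1^2$, and put $(X,Y,Z)=2(X_1,Y_1,Z_1)$. Since $X_1+Y_1+Z_1\equiv K\equiv b/2\pmod2$, the numbers (2.5) are integers.

It remains to make them nonnegative. If $a\le b^2/3$, then
$$|X|+|Y|+|Z|\le\sqrt{3D}\le b,$$
which proves (i).

For (ii) we may now assume that $b^2/3<D\le(3-4\eta)b^2$. Apply Lemma 2.1 with $\delta=\eta/5$. In Case 1 we apply it to $D$ with $XYZ\equiv b\pmod4$, and in Case 2 we apply it to $K$. The first number in (2.5) is then positive. The numerators of the other three are at least
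$$b-(1+3\delta)\sqrt{D/3}\ \ge\ b-\Big(1+\frac{3\eta}5\Big)\Big(1-\frac{2\eta}3\Big)b>0.\qquad∎$$

*Remark* 2.2. The substitution (2.5) and part (i) go back to Cauchy (cf. [N87]).

**Lemma 2.3.** (i) *If $8\mid a$ and $b\equiv2\pmod4$, then $(a,b)$ is not $4$-soluble.*

(ii) *Let $x,k$ be positive integers with $x\ge3k$. Let $b=x+k$ and $a>x^2+k^2$. In any solution for $(a,b)$ in $\mathbb N^s$, the largest coordinate exceeds $x$.*

*Proof.* (i) If a sum of four squares $\sum x_i^2$ is divisible by $8$, then every $x_i$ is even. Hence
$$\frac b2=\sum \frac{x_i}2\equiv\sum\Big(\frac{x_i}2\Big)^2=\frac a4\equiv0\pmod2,$$
which is a contradiction.

(ii) Let $y$ be the largest coordinate. From $x^2<a\le yb$ and $x\ge 3b/4$ we get $y>b/2$. Moreover,
$$y^2+(b-y)^2\ge a>x^2+(b-x)^2.$$
The function $z^2+(b-z)^2$ is increasing for $z\ge b/2$, so $y>x$. ∎

*Proof of Theorem* 1.1. We begin by showing that admissible pairs occur frequently among those belonging to $n$. Let $(a,b)$ belong to $n$.

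*Case* 1. $m$ is odd.

One of $b$ and $b+m$ is odd. So one of any two consecutive pairs in (2.4) is admissible.

*Case* 2. $m$ is even and $n$ is odd.

Every $b_i$ is odd, so all the pairs are admissible.

*Case* 3. $4\mid m$ and $n$ is even.

Here $a$ and $b$ are even, and
$$\Big(a_1-\frac{b_1^2}4\Big)-\Big(a-\frac{b^2}4\Big)=m-2-\frac{bm}2-\frac{m^2}4\equiv2\pmod4.$$
No two of the residues $0,4,7$ differ by $2$ modulo $4$. So one of any two consecutive pairs is admissible.

*Case* 4. $m\equiv2\pmod4$ and $n$ is even.

Again $a$ and $b$ are even. With the odd number $\mu=m/2$, equation (2.2) reads
$$\mu a=n+(\mu-1)b.$$
If $n\equiv2\pmod4$, then $a\equiv2\pmod4$ and $a-b^2/4\equiv1,2\pmod4$. Thus all the pairs are admissible.

Suppose instead that $n\equiv m+2\pmod8$. One of any two consecutive pairs has $b\equiv2\pmod4$, and for this pair $\mu a\equiv n+m-2\equiv4\pmod8$. Hence $a-b^2/4\equiv3\pmod8$, and the pair is admissible.

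Now fix $0<\eta<1/2$, and let $\nu=\sqrt{2n/m}$ be large. If
$$(1+\eta)\nu\le b<2\nu,\tag{2.6}$$
then (2.3) gives
$$b^2/4<a\le\nu^2+2\nu\le(1-\eta)b^2.$$
By Lemma 2.2(ii), $n$ is a sum of four polygonal numbers as soon as some admissible pair belonging to $n$ satisfies (2.6).

(i) Let $n\ge(2+\varepsilon)m^3$. If $\eta$ is small in terms of $\varepsilon$, the interval (2.6) has length at least $2m$. It therefore contains two consecutive integers of the class $n\bmod m$. Cases 1–4 now give the result.

(ii) Put
$$L=\Big\lfloor\frac{\log m}{10\log\log m}\Big\rfloor,\qquad k=\lfloor\sqrt{Lm}\rfloor.$$
Let $q_1,\ldots,q_L$ be the first $L$ odd primes congruent to $2$ modulo $3$, and let $M=8q_1^2\cdots q_L^2$. Since $q_L=L^{1+o(1)}$, we have $M\le m^{1/4}$ for large $m$.

Choose an integer $x\in[2m+k/2,\ 2m+k/2+4)$ such that $b=x+k$ satisfies $b+m\equiv2\pmod4$. By the Chinese remainder theorem, there is an integer $a$ with
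$$x^2+k^2<a\le x^2+k^2+M,\qquad a\equiv2-m\pmod8,$$
and
$$3\big(a-(x+j)^2\big)-(k-j)^2\equiv q_j\pmod{q_j^2}\qquad(1\le j\le L).\tag{2.7}$$
Then $a\equiv b\pmod2$. Define $n$ by (2.2). We claim that none of the pairs (2.4) is $4$-soluble.

For $i\le-3$ we have $b_i<0$. For $i=-1,-2$ we have
$$b_i^2\le(1+o(1))m^2<a_i.$$
For $i\ge2$, note that $\sqrt{a+2m}=x+O(L)$, so
$$b+2m-2\sqrt{a+2m}=k/2+O(L)>0.$$
As $(b+im)^2-4(a+im)$ increases with $i\ge2$, we get $b_i^2>4a_i$. All these pairs violate (2.1). The pair with $i=1$ is excluded by Lemma 2.3(i).

Suppose finally that $(a,b)$ itself is $4$-soluble. By Lemma 2.3(ii), the largest coordinate of a solution is $x+j$ with $j\ge1$. From $(x+j)^2\le a$ we obtain $2xj\le k^2+M$, and hence $j\le L$. The other three coordinates $y_1,y_2,y_3$ have sum $k-j$. With $u=y_1-y_2$ and $v=y_2-y_3$, the left side of (2.7) equals
$$3(y_1^2+y_2^2+y_3^2)-(y_1+y_2+y_3)^2=2(u^2+uv+v^2).$$
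Since $q_j\equiv2\pmod3$ and $q_j$ is odd, it divides this number only if it divides both $u$ and $v$. Then $q_j^2$ divides the number, contrary to (2.7). This proves the claim.

Since $k^2>b$ for large $m$, we conclude that
$$N_4(m)\ge n\ge\frac{mx^2}2\ge2m^3+m^2k.$$
This implies (1.1).

(iii) Let $m\equiv2\pmod4$ and $4\nmid n$. By Cases 2 and 4, every pair belonging to $n$ is admissible. If $n\ge(\frac12+\varepsilon)m^3$ and $\eta$ is small, then (2.6) has length at least $m$. So $n$ is represented.

In the other direction, take $b=m-3$ and $a=b^2+2$, and define $n$ by (2.2). Then $n$ is odd and $n\sim m^3/2$. For large $m$ we have $b_i<0$ when $i<0$, also $a>b^2$, and $b_i^2>4a_i$ when $i\ge1$. By (2.1), $n$ is not represented. ∎

## 3. Proofs of Theorems 1.2–1.3

**Lemma 3.1.** *Let $s\ge5$ and $\varepsilon>0$, and let $b$ be sufficiently large in terms of $s$ and $\varepsilon$. If*
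$$a\equiv b\pmod2,\qquad a\ge\frac{b^2}s+2s,\qquad b-\sqrt a\ge(\gamma_s+\varepsilon)\sqrt b,$$
*then $(a,b)$ is $s$-soluble.*

*Proof.* We use induction on $s$. Write $\kappa=\kappa_s$ and $\gamma=\gamma_s$, and put
$$g(x)=x^2+\frac{(b-x)^2}{s-1}=\frac{b^2}s+\frac s{s-1}\Big(x-\frac bs\Big)^2.$$
The integers $x$ with $g(x)+2(s-1)\le a$ form an interval, which contains every integer within distance $1$ of $b/s$. Let $x_0$ be its largest member. Then $x_0-1$ is positive and also lies in the interval.

If $s\ge6$, take $x=x_0$. If $s=5$, take $x\in\{x_0-1,x_0\}$ with $b-x$ odd. Set
$$k=b-x,\qquad a'=a-x^2.$$
It suffices to show that $(a',k)$ is $(s-1)$-soluble. We have
$$a'\equiv k\pmod2,\qquad a'\ge\frac{k^2}{s-1}+2(s-1),\qquad k\ge b-\sqrt a\ge(\gamma+\varepsilon)\sqrt b.$$

Since $x+\kappa>x_0$, we also have $a<g(x+\kappa)+2(s-1)$. Together with (1.2), this gives
$$a'\le\frac{k^2}{s-1}+2\kappa b+O_s(1)\le\left(\frac1{s-1}+\frac{s-2}{s-1}\cdot\frac{\gamma^2}{(\gamma+\varepsilon)^2}\right)k^2+O_s(1).$$
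Hence $a'\le(1-\eta)k^2$ for some $\eta=\eta(s,\varepsilon)\in(0,1/2)$.

If $s=5$, then $k$ is odd. So $(a',k)$ is admissible and Lemma 2.2(ii) applies. If $s\ge6$, then
$$k-\sqrt{a'}\ge\eta k/2\ge(\gamma_{s-1}+1)\sqrt k,$$
and the induction hypothesis applies. ∎

*Remark* 3.1. If $s=5$ and $b-\sqrt a\ge7\sqrt b$, the argument gives $a'\le k^2/3$ for large $b$. Then Lemma 2.2(i) is enough. This weaker statement suffices to start the induction, so Lemma 3.1 and Theorem 1.2 are effective for $s\ge6$.

*Proof of Theorem* 1.2. Write $\kappa=\kappa_s$, $\gamma=\gamma_s$ and $\lambda=1/(\sqrt s-1)$, so that $\lambda<1$. Fix a small $\varepsilon>0$, and let $m$ be large. Implied constants may depend on $s$.

*The upper bound.* Suppose that
$$\nu=\sqrt{2n/m}\ \ge\ \lambda m+\lambda^{3/2}(\gamma+3\varepsilon)\sqrt m.$$
Then the interval
$$\big[\nu+(\gamma+2\varepsilon)\sqrt\nu,\ \sqrt s\,\nu\big]$$
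has length at least $m$, and so contains some $b\equiv n\pmod m$.

By (2.3), the corresponding $a$ satisfies $a\ge b^2/s+2s$ and $\sqrt a\le\nu+\sqrt s$. The function $b-(\gamma+\varepsilon)\sqrt b$ increases on our interval. Evaluating it at the left endpoint, we get
$$b-\sqrt a-(\gamma+\varepsilon)\sqrt b\ge\varepsilon\sqrt\nu-O(1)>0.$$
Thus $(a,b)$ is $s$-soluble by Lemma 3.1. Since $n=m\nu^2/2$, it follows that
$$N_s(m)\le\frac{\lambda^2m^3}2+\lambda^{5/2}(\gamma+3\varepsilon)m^{5/2}+O(m^2).\tag{3.1}$$

*The lower bound.* Choose $k\equiv3\pmod4$ with $k=(\gamma-\varepsilon)\sqrt{\lambda m}+O(1)$, and put
$$x=\lfloor\lambda(m+k)-\varepsilon\sqrt m\rfloor,\qquad b=x+k.$$
Let $a$ be the integer determined by
$$x^2+k^2<a\le x^2+k^2+8,\qquad a\equiv(x+1)^2\pmod8.$$
Then $a\equiv b\pmod2$. Define $n$ by (2.2). We show that none of the pairs (2.4) is $s$-soluble.

Since $b=\lambda m+O(\sqrt m)<m$, we have $b_i<0$ for $i<0$. Next, $\sqrt{a+m}=x+O(1)$, while
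$$b+m-\sqrt s\,x=m+k-x/\lambda\ge\varepsilon\sqrt m/\lambda.$$
Thus $(b+m)^2>s(a+m)$. As $(b+im)^2-s(a+im)$ increases with $i\ge1$, we get $b_i^2>sa_i$ for every $i\ge1$. By (2.1), only the pair $(a,b)$ remains.

Suppose that it is $s$-soluble. By Lemma 2.3(ii), the largest coordinate of a solution is $x+j$ with $j\ge1$. The Cauchy–Schwarz inequality, applied to the other coordinates, gives $a\ge g(x+j)$, with $g$ as in Lemma 3.1.

The function $g$ increases on $[b/s,\infty)$. By (1.2),
$$g(x+\kappa)-a=2\kappa x-\frac{s-2}{s-1}k^2+O(k)=2\kappa\lambda m\left(1-\frac{(\gamma-\varepsilon)^2}{\gamma^2}\right)+O(\sqrt m)>0.$$
Therefore $1\le j<\kappa$, which is impossible for $s\ge6$.

For $s=5$ we get $j=1$. The other four coordinates then have sum $k-1\equiv2\pmod4$ and sum of squares $a-(x+1)^2\equiv0\pmod8$. This contradicts Lemma 2.3(i).

Consequently,
$$N_s(m)\ge n=\frac{mx^2}2+O(m^2)=\frac{\lambda^2m^3}2+\big(\lambda^{5/2}\gamma-O(\varepsilon)\big)m^{5/2}.\tag{3.2}$$
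Since $\varepsilon$ is arbitrary, (3.1) and (3.2) yield (1.3). ∎

When $s$ varies, it is more convenient to prescribe $\sum\binom{x_i}2$ than $\sum x_i^2$. From $\binom x2=\sum_{j\ge1}(x-j)^+$ we obtain
$$\sum_{i=1}^s\binom{x_i}2\ge T_s(x_1+\cdots+x_s)\qquad(x_1,\ldots,x_s\in\mathbb N).\tag{3.3}$$
Equality holds when any two of the $x_i$ differ by at most $1$. Applying the Cauchy–Schwarz inequality to such a tuple gives
$$T_s(b)\ge\frac{b^2}{2s}-\frac b2.\tag{3.4}$$

**Lemma 3.2.** *There is an effective absolute constant $t_0$ with the following property. Let $s\ge5$, $t\ge t_0$ and $b$ be integers such that*
$$b\ge2\sqrt t\quad\text{and}\quad T_{s-4}(b)\le t-10\sqrt t.$$
*Then there are $x_1,\ldots,x_s\in\mathbb N$ with $\sum x_i=b$ and $\sum\binom{x_i}2=t$.*

*Proof.* Take an odd integer $k\in(6t^{1/4},\,6t^{1/4}+2]$, and consider the interval
$$I=\Big[t-\frac{k^2}6+\frac k2,\ \ t-\frac{k^2}8+\frac k2\Big).$$
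For large $t$, it lies in $(t-10\sqrt t,\,t)$ and has length $k^2/24>\sqrt{2t}+1$.

Start with $x_1,\ldots,x_{s-4}\in\mathbb N$ as nearly equal as possible and with sum $b-k$. Repeatedly transfer one unit to $x_1$ from another nonzero coordinate, until $x_1=b-k$. We follow the quantity
$$v=\sum_{i=1}^{s-4}\binom{x_i}2.$$
Its initial value is $T_{s-4}(b-k)\le t-10\sqrt t$, and its final value is $\binom{b-k}2>t$. While $v<t$, a transfer increases $v$ by at most $x_1\le\sqrt{2t}+1$. So at some stage $v\in I$.

At that stage, $a'=2(t-v)+k$ is odd and satisfies $k^2/4<a'\le k^2/3$. Lemma 2.2(i), applied to $(a',k)$, supplies the last four coordinates. ∎

*Proof of Theorem* 1.3. Put $T=T_s(m)$, so that $T\ge m-s>0$.

Suppose that $mT=\sum_{i=1}^sp_{m+2}(x_i)$. Then $b=\sum x_i$ is a positive multiple of $m$, and
$$\sum_{i=1}^s\binom{x_i}2=T-\frac bm<T\le T_s(b).$$
This contradicts (3.3). Hence $N_s(m)\ge mT$.

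Now let $u=n/m\ge(1+\varepsilon)T$. In the rest of the proof, $o(\cdot)$ refers to $\min\{s,m-s\}\to\infty$ and is uniform in $n$. Note that $u\to\infty$.

Choose $b\equiv n\pmod m$ with $2\sqrt u\le b<2\sqrt u+m$, and put $t=(n-b)/m$. Then
$$u-1-2\sqrt u\le t\le u,\qquad b\ge2\sqrt t.$$
If $m\ge2s$, then (3.4) gives $T\ge m^2/(4s)$, so $(m/s)^2\le4u/s$. If $m<2s$, then $m/s<2$. In either case
$$J:=\frac b{s-4}=o(\sqrt u).$$
Comparing the sums (1.4) term by term, we find that
$$T_{s-4}(b)-T\le\sum_{1\le j\le J}\big(2\sqrt u+4j\big)\le2J\sqrt u+4J^2=o(u).$$
It follows that
$$T_{s-4}(b)\le\frac u{1+\varepsilon}+o(u)\le t-10\sqrt t$$
once $s$ and $m-s$ exceed an effective bound depending on $\varepsilon$. By Lemma 3.2, $n=mt+b$ is a sum of $s$ polygonal numbers of order $m+2$. ∎

## 4. Two open conjectures

Theorem 1.1 does not determine the size of $N_4(m)-2m^3$. We expect (1.1) to give the correct exponent.

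**Conjecture 4.1.** *For $m\not\equiv2\pmod4$ and every $\varepsilon>0$,*
$$N_4(m)=2m^3+O_\varepsilon(m^{5/2+\varepsilon}).$$

By the proof of Theorem 1.1(i), this would follow from a four-variable analogue of Lemma 3.1.

**Conjecture 4.2.** *Let $\varepsilon>0$. If $b$ is sufficiently large, then every admissible pair $(a,b)$ with $a>b^2/4$ and $b-\sqrt a\ge b^{1/2+\varepsilon}$ is $4$-soluble.*

*Remark* 4.1. By (2.5), Conjecture 4.2 asks for lattice points on a sphere of radius $R$ within distance about $R^{1/2+\varepsilon}$ of a prescribed point. The method of Lemma 2.1 does not reach regions this small.
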